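\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\renewcommand{\gg}{\mathbb{G}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}

\title[Normal bundles of lines: a short proof]{A short proof of Larson's theorem on normal bundles of lines on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~Larson proved that the lines with a given normal bundle on a general hypersurface form a locus of the expected dimension, and computed the class of its closure. We give a short proof. The main difficulty is to show that the locus is nonempty, which Larson does by a second-order calculation on specially constructed hypersurfaces. We replace that calculation by a tangency argument that treats all splitting types at once. It rests on the fact that, for $d\geq 3$, an irreducible factor of multiplicity at least $d-1$ in a form of degree $d$ is linear.
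\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 3$ and $d\geq 1$, and let $U\subset\pp^N$ be the space of smooth complex hypersurfaces of degree $d$ in $\pp^n$. The Fano scheme $F(X)$ of lines on $X\in U$ is the fiber over $X$ of
\[\Sigma:=\{(L,X)\in\gg(1,n)\times U : L\subset X\}.\]
Being open in a $\pp^{N-d-1}$-bundle over the Grassmannian, $\Sigma$ is a smooth variety of dimension $N+\delta$, where
\[\delta:=2n-d-3.\]
When $\delta\geq0$, it is classical that $\dim F(X)=\delta$ for general $X$ \cite{BV}. Debarre and de Jong conjectured the same for every smooth $X$ with $d\leq n$, and a proof appears in a recent preprint of Yu \cite{Y}.

Larson \cite{L} refined the classical result by keeping track of the normal bundle $N_{L/X}$, which is a subbundle of $\O(1)^{n-1}$ with quotient $\O(d)$. By a \emph{splitting type} we mean a sequence of integers $\vec a=(a_1,\ldots,a_{n-2})$ with
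\[a_1\leq\cdots\leq a_{n-2}\leq 1,\qquad \sum a_j=n-d-1.\]
Let $\Sigma_{\vec a}\subset\Sigma$ and $F_{\vec a}(X)\subset F(X)$ be the loci where $N_{L/X}$ is isomorphic to $\O(\vec a):=\bigoplus\O(a_j)$, with the scheme structure recalled in Section \ref{scheme}. Their expected codimension is
\[u(\vec a):=\dim\Ext^1(\O(\vec a),\O(\vec a))=\sum_{i<j}\max\{a_j-a_i-1,0\}.\]
Write $\cS$ and $\cQ$ for the tautological sub- and quotient bundles on $\gg(1,n)$. For a class $\gamma$ with graded pieces $\gamma_i$, put $\Delta^m_b(\gamma):=\det(\gamma_{b+j-i})_{1\leq i,j\leq m}$.

Our purpose is to give a simple proof of the following two statements, which are Theorems 1.1 and 1.3 of \cite{L}.

\begin{Theorem}[Larson]\label{1}
For every splitting type $\vec a$, the scheme $\Sigma_{\vec a}$ is nonempty, irreducible and smooth, and its codimension in $\Sigma$ is $u(\vec a)$.
\end{Theorem}

\begin{Theorem}[Larson]\label{2}
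Let $X\in U$ be general. Then $F_{\vec a}(X)$ is nonempty if and only if $u(\vec a)\leq\delta$. When this holds, $F_{\vec a}(X)$ is smooth of pure codimension $u(\vec a)$ in $F(X)$, the type has the form $\vec a=(-1^b,0^\ell,1^m)$, and in the Chow ring of $\gg(1,n)$
\begin{equation}\label{class}
[\overline{F_{\vec a}(X)}]=c_{d+1}(\Sym^d\cS^*)\cdot\Delta^m_b\left(\frac{c(\Sym^{d-1}\cS^*)}{c(\cQ)}\right).
\end{equation}
\end{Theorem}

\begin{remark}
In the arXiv version of \cite[Proposition 6.1]{L}, the fraction in \eqref{class} is inverted. That would give the curve $F_{(-1,1)}(X)$ of a cubic threefold the negative class $-2\sigma_1\cdot[F(X)]$. The order in \eqref{class} agrees with \cite[Proposition 2.3]{L}.
\end{remark}

The difficult point is that $\Sigma_{\vec a}\to U$ is dominant when $u(\vec a)\leq\delta$. Larson describes the functor of points of $\Sigma_{\vec a}$ and uses it to express $T_LF_{\vec a}(X)$ through the second derivatives of the equation of $X$ and the syzygies of its first derivatives. For each relevant type, she then constructs a hypersurface on which the resulting linear conditions are independent.

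None of these steps is needed here. If $\Sigma_{\vec a}\to U$ is not dominant, we take a conormal vector to its image at a point $X$ and regard it as a form of degree $d$ on the dual projective space. Each line in $F_{\vec a}(X)$ gives a linear space of codimension two along which this form has multiplicity at least $d-1$. Infinitely many lines would therefore produce a factor of multiplicity at least $d-1$. Such a factor is linear, and the corresponding point of $\pp^n$ turns out to be a singular point of $X$. So $\Sigma_{\vec a}\to U$ is either dominant or generically finite onto its image, and a comparison of dimensions decides which. As a by-product, when $u(\vec a)>\delta$ the hypersurfaces containing a line of type $\vec a$ have codimension exactly $u(\vec a)-\delta$. For linear spaces with no condition on the normal bundle, the analogous codimension is computed in \cite{BCFS}.

\begin{remark}
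Testing one conormal vector against all points of a fiber is Terracini's idea from the theory of secant varieties; see \cite{CC} for a modern account. For Theorem \ref{1} we keep Larson's parametrization by subbundles of $\O(1)^{n-1}$ and her use of Bertini's theorem, and read smoothness directly from the defining minors. That theorem is closely related to the work of Verdier and Ramella on restricted tangent bundles of rational curves (see \cite{R}), and Mioranci \cite{M} has proved a version for rational normal curves. We use no result from these papers.
\end{remark}

Section \ref{scheme} fixes the scheme structure, and Section \ref{universal} proves Theorem \ref{1}. The tangency argument is in Section \ref{dimension}, and Section \ref{classes} completes Theorem \ref{2} using Porteous' formula. For completeness, Section \ref{bounds} treats Larson's bounds for arbitrary smooth hypersurfaces, which play no role in the two theorems.

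\section{The scheme $\Sigma_{\vec a}$}\label{scheme}

Let $R=\cc[x_0,\ldots,x_n]$, and let $I_L\subset R$ be the ideal of a line $L$. In coordinates with $I_L=(x_2,\ldots,x_n)$, every $f\in(I_L)_d$ is uniquely of the form
\[f=\sum_{i=2}^n x_if_i(x_0,x_1)+g,\qquad g\in(I_L^2)_d.\]
Put $E=\O_L(1)^{n-1}$ and view $\phi=(f_2,\ldots,f_n)$ as an element of $H:=\Hom(E,\O_L(d))$, so that
\begin{equation}\label{split}
(I_L)_d=H\oplus(I_L^2)_d.
\end{equation}
The hypersurface $X=V(f)$ is smooth along $L$ exactly when $\phi$ is surjective, and then $N_{L/X}=\ker\phi$. In particular, \emph{the normal bundle does not depend on $g$}.

For $i\geq-1$, the induced map
\[\phi_i:H^0(E(i))\longrightarrow H^0(\O_L(d+i))\]
has kernel $H^0(N_{L/X}(i))$ and cokernel $H^1(N_{L/X}(i))$. As $(L,X)$ varies, these form a map of vector bundles on $\Sigma$,
\[\phi_i:\cQ\otimes\Sym^{i+1}\cS^*\longrightarrow\Sym^{d+i}\cS^*\otimes\O_U(1).\]
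In any splitting type the numbers $1-a_j$ are nonnegative with sum $d-1$, so $-1\leq-a_j\leq d-2$. Hence $N_{L/X}\cong\O(\vec a)$ if and only if
\begin{equation}\label{ranks}
\operatorname{rank}\phi_i=h^0(E(i))-h^0(\O(\vec a)(i))\qquad\text{for }-1\leq i\leq d-2.
\end{equation}
As in \cite[Definition 2.1]{L}, we define the scheme $\Sigma_{\vec a}$ by \eqref{ranks}. Here ``rank $r$'' means the scheme cut out by the minors of size $r+1$ in the open set where some minor of size $r$ is nonzero. The fiber of $\Sigma_{\vec a}$ over $X$ is $F_{\vec a}(X)$.

If $\beta$ is tangent at $\alpha$ to the scheme of matrices of rank $r$, then
\begin{equation}\label{tangent}
\beta(\ker\alpha)\subset\im\alpha.
\end{equation}
Indeed, when $\alpha=\left(\begin{smallmatrix}1_r&0\\0&0\end{smallmatrix}\right)$ and $\epsilon^2=0$, each entry of the lower right block of $\epsilon\beta$ is a minor of size $r+1$ of $\alpha+\epsilon\beta$.

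\section{Proof of Theorem \ref{1}}\label{universal}

Linear changes of coordinates trivialize $\Sigma$ and $\Sigma_{\vec a}$ simultaneously over each standard chart of $\gg(1,n)$, so it is enough to treat their fibers over one line $L$. Let $H_{\vec a}\subset H$ be the scheme of surjections satisfying \eqref{ranks}. By \eqref{split}, the equations of the hypersurfaces in the fiber of $\Sigma_{\vec a}$ form the open subscheme of $H_{\vec a}\times(I_L^2)_d$ where $V(f)$ is smooth. For any $\phi\in H_{\vec a}$, a general $g$ gives a point of this open subscheme. This is clear if $d=1$. If $d\geq2$, then $(I_L^2)_d$ has base locus $L$, so $V(f)$ is smooth away from $L$ by Bertini's theorem, and it is smooth along $L$ because $\phi$ is surjective. Thus the theorem reduces to the following lemma.

\begin{Lemma}
The scheme $H_{\vec a}$ is nonempty, irreducible and smooth of codimension $u(\vec a)$ in $H$.
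\end{Lemma}

\begin{proof}
Put $K=\O(\vec a)$, and let $\Omega\subset\Hom(K,E)$ be the open set of maps that are injective on every fiber. It contains the matrix with $x_0^{1-a_j}$ in position $(j,j)$, with $x_1^{1-a_j}$ in position $(j+1,j)$, and with zeros elsewhere. Each $A\in\Omega$ has cokernel $\O(d)$, the quotient map being the vector $\mu(A)$ of signed maximal minors. So the morphism
\[\cc^*\times\Omega\longrightarrow H,\qquad (c,A)\longmapsto c\,\mu(A),\]
has image $H_{\vec a}$, and its fiber over $\phi$ is the set of isomorphisms $K\to\ker\phi$. Therefore $H_{\vec a}$ is nonempty and irreducible, with
\[\dim H_{\vec a}=1+\dim\Hom(K,E)-\dim\Hom(K,K).\]

Now fix $\phi\in H_{\vec a}$, identify $\ker\phi$ with $K$, and set
\[T=\{\psi\in H:\ \psi|_K\text{ lifts through $\phi$ to a map }K\to E\}.\]
Since $H^1(\O_L)=0$ and $\Ext^1(K,E)=0$, we have exact sequences
\begin{gather*}
0\to\cc\phi\to H\to\Hom(K,\O(d))\to0,\\
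0\to\Hom(K,K)\to\Hom(K,E)\to\Hom(K,\O(d))\to\Ext^1(K,K)\to0.
\end{gather*}
They show that $T$ has codimension $u(\vec a)$ in $H$ and that $\dim T=\dim H_{\vec a}$. It remains to check that every tangent vector $\psi$ to $H_{\vec a}$ at $\phi$ lies in $T$. The inclusion of the summand $\O(a_j)\subset K$ into $E$ is an element of $\ker\phi_{-a_j}$. By \eqref{tangent}, its composition with $\psi$ lies in $\im\phi_{-a_j}$. Thus $\psi$ lifts on each summand of $K$, and $\psi\in T$.
\end{proof}

\section{The dimension of $F_{\vec a}(X)$ for general $X$}\label{dimension}

The key lemma makes no reference to normal bundles.

\begin{Lemma}\label{key}
Let $f\in R_d$ define a smooth hypersurface, and let $\lambda:R_d\to\cc$ be a nonzero linear functional that vanishes on all the forms $x_j\,\partial f/\partial x_i$. Then $\lambda$ vanishes on $(I_L^2)_d$ for only finitely many lines $L\subset\pp^n$.
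\end{Lemma}

\begin{proof}
If $d\leq2$, the partial derivatives of $f$ span $R_{d-1}$ and no such $\lambda$ exists. So let $d\geq3$, and define a form of degree $d$ on the vector space $R_1$ by
\[P(h)=\lambda(h^d).\]
It is nonzero, because $d$th powers span $R_d$. If $\lambda$ vanishes on $(I_L^2)_d$ and $h\in(I_L)_1$, then
\[P(h+k)=d\,\lambda(hk^{d-1})+\lambda(k^d)\qquad\text{for all }k\in R_1.\]
Hence the codimension two subspace $(I_L)_1$ lies in the closed set $B\subsetneq R_1$ where $P$ vanishes to order at least $d-1$.

Suppose that this happens for infinitely many lines. The subspaces $(I_L)_1$ cannot all be irreducible components of $B$, so $B$ has a component of codimension one. Its equation is a factor of $P$ of multiplicity at least $d-1$, and it is linear because $2(d-1)>d$. Thus $P(h)=h(v)^{d-1}h(w)$ for some nonzero $v,w\in\cc^{n+1}$. Writing $\partial_w$ for the derivative in the direction $w$, we get
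\[\lambda(g)=\tfrac1d\,(\partial_wg)(v)\qquad\text{for all }g\in R_d,\]
since the two sides agree on $d$th powers. In particular, $\lambda$ is zero on the space $W\subset R_d$ of forms vanishing to order at least two at $v$, which has codimension $n+1$.

As $V(f)$ is smooth, some partial derivative $f'$ of $f$ is nonzero at $v$. A nonzero element of $R_1f'$ vanishes to order at most one at $v$, so $R_d=W\oplus R_1f'$. But $\lambda$ is zero on both summands, a contradiction.
\end{proof}

\begin{Proposition}\label{image}
The image of $\Sigma_{\vec a}\to U$ has codimension $\max\{0,u(\vec a)-\delta\}$.
\end{Proposition}

\begin{proof}
By Theorem \ref{1}, $\Sigma_{\vec a}$ is irreducible of dimension $N+\delta-u(\vec a)$. It therefore suffices to show that if the map is not dominant, then it has a finite nonempty fiber.

Let $Y^\circ\subset R_d$ be the set of equations of the hypersurfaces in the image, and suppose that its closure $Y$ is not all of $R_d$. Choose $f\in Y^\circ$ that is a smooth point of $Y$, and a nonzero functional $\lambda$ on $R_d$ that vanishes on $T_fY$. Put $X=V(f)$.

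Since $Y$ is invariant under $\mathrm{GL}_{n+1}$, the space $T_fY$ contains every $x_j\,\partial f/\partial x_i$. It also contains $(I_L^2)_d$ for \emph{every} $L\in F_{\vec a}(X)$. Indeed, the forms defining smooth hypersurfaces are dense in the affine space $f+(I_L^2)_d$, and $L$ has the same normal bundle in all of these hypersurfaces, so $f+(I_L^2)_d\subset Y$. By Lemma \ref{key}, the nonempty set $F_{\vec a}(X)$ is finite.
\end{proof}

Let $X$ be general. If $u(\vec a)>\delta$, then $F_{\vec a}(X)$ is empty. If $u(\vec a)\leq\delta$, the smooth varieties $\Sigma_{\vec a}$ and $\Sigma$ both dominate $U$. By generic smoothness, $F_{\vec a}(X)$ and $F(X)$ are then nonempty and smooth, of pure dimensions $\delta-u(\vec a)$ and $\delta$. This proves the existence, smoothness and dimension statements of Theorem \ref{2}.

\section{The class of $\overline{F_{\vec a}(X)}$}\label{classes}

We use Porteous' formula in the following form \cite[Theorem 14.4]{F}. Let $\mathcal A\to\mathcal B$ be a map of vector bundles of ranks $r+m$ and $r+b$ on a smooth scheme of pure dimension, and let $D$ be the subscheme defined by its minors of size $r+1$. Then every component of $D$ has codimension at most $bm$. If all have codimension $bm$, then $[D]=\Delta^m_b(c(\mathcal B)/c(\mathcal A))$.

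\begin{proof}[End of the proof of Theorem \ref{2}]
A type with $a_1\leq-2$ satisfies
\[u(\vec a)\geq\sum_j\max\{a_j+1,0\}>\sum_j(a_j+1)=\delta.\]
So every type that occurs on a general $X$ has the form $\vec a=(-1^b,0^\ell,1^m)$, with $m-b=n-d-1$ and $u(\vec a)=bm$. Fix such a type, and let $D\subset F(X)$ be the scheme where
\[\phi_{-1}:\cQ\longrightarrow\Sym^{d-1}\cS^*\]
has rank at most $r=n-1-m=d-b$. Its points are the lines whose normal bundle has at least $m$ summands $\O(1)$.

For $i\geq0$, condition \eqref{ranks} says that $\phi_i$ is surjective. Hence the smooth scheme $F_{\vec a}(X)$ is an open subscheme of $D$. Its complement is a union of strata with $m'>m$ and $b'>b$, and these have codimension $b'm'>bm$ by Section \ref{dimension}. So the complement contains no component of $D$. It follows that $D$ has pure codimension $bm$ and that $[D]=[\overline{F_{\vec a}(X)}]$.

Porteous' formula now gives this class on $F(X)$. Finally, $F(X)$ is the zero scheme of a section of $\Sym^d\cS^*$ and has codimension $d+1$ in $\gg(1,n)$, so its class is $c_{d+1}(\Sym^d\cS^*)$. The projection formula yields \eqref{class}.
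\end{proof}

\section{Dimension bounds for all smooth $X$}\label{bounds}

The following statement is \cite[Theorem 1.4]{L}, where the second bound is given as $n-1$. The argument with the Gauss map is Larson's. We only merge her cases into one count.

\begin{Proposition}
Let $X\in U$ be arbitrary, and let $m$ be the number of entries of $\vec a$ equal to $1$. If $m=n-3$ and $d\geq3$, then $\dim F_{\vec a}(X)\leq n-3$. If $m=n-4$ and $d\geq4$, then $\dim F_{\vec a}(X)\leq n-2$.
\end{Proposition}

\begin{proof}
The Gauss map $G:X\to\pp^{n*}$ is finite, since $G^*\O(1)=\O_X(d-1)$ is ample. It is birational onto its image, since by biduality its general fiber is a linear space. Let $Z$ be the family of length two subschemes of $X$ that $G$ contracts to a point. The reduced members form a family of dimension at most $n-2$, because $G$ is finite and birational. The locus where $\dim\ker dG=k$ has image of dimension at most $n-1-k$ by generic smoothness, so it has dimension at most $n-1-k$ itself. Each of its points supports a $\pp^{k-1}$ of nonreduced members. Hence $\dim Z\leq n-2$.

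For $L\in F_{\vec a}(X)$, the map $G|_L$ is given by $\im\phi_{-1}$, a base point free space of forms of degree $d-1$ and of dimension $n-1-m$. In the first case $G|_L$ is a multiple cover of a line, so $L$ contains a one-dimensional family of members of $Z$. In the second case $G|_L$ maps to a plane. It is not an embedding, because a smooth plane curve of degree $d-1\geq3$ is not rational, so $L$ contains a member of $Z$. Each member of $Z$ lies on exactly one line of $\pp^n$, and both bounds follow.
\end{proof}

\end{document}
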